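\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CapA}{\operatorname{Cap}_{\mathcal A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ar}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

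\title[The Brunn--Minkowski inequality for nonlinear capacity]{The Brunn--Minkowski inequality for nonlinear capacity: compact sets and the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the capacity associated with $\nabla\cdot\A(\nabla u)=0$, where $\A$ is elliptic, homogeneous of degree $p-1$, and $C^1$ away from the origin. For every such $\A$ and every $1<p<\infty$, we prove the Brunn--Minkowski inequality for arbitrary compact sets. For sets of positive capacity, we show that equality holds exactly when the sets, with their holes filled, are convex and homothetic.

Even for convex sets, the case of equality was known only when $\A$ is a gradient and has locally Lipschitz derivatives. We remove both assumptions, which answers a question of Akman, Lewis, Saari, and Vogel. The proof uses neither curvature bounds for level sets nor unique continuation.
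\end{abstract}

\maketitle

\section{Introduction}

Nonempty compact sets $E_0,E_1\subset\R^n$ satisfy the Brunn--Minkowski inequality
\[
\operatorname{Vol}((1-\la)E_0+\la E_1)^{1/n}\ge(1-\la)\operatorname{Vol}(E_0)^{1/n}+\la\operatorname{Vol}(E_1)^{1/n}
\]
for $0<\la<1$; see \cite{G,Sc}. Borell \cite{B1} found the analogous inequality for the Newtonian capacity of convex bodies, and Caffarelli, Jerison, and Lieb \cite{CJL} showed that equality forces homothety. Both results were extended to the $p$-Laplace equation by Colesanti and Salani \cite{CS} for $1<p<n$, and by Colesanti and Cuoghi \cite{CC} for $p=n$.

Akman, Gong, Hineman, Lewis, and Vogel \cite[Theorem A]{AGHLV} proved the inequality for compact convex sets, $1<p<n$, and all operators in the class $M_p(\alpha)$ of Definition \ref{def} below. Akman, Lewis, Saari, and Vogel \cite[Theorem A]{ALSV} did the same for $p\ge n$. To settle the case of equality, both papers assume in addition that
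\begin{equation}\label{extra}
\begin{split}
(i)&\ \ D\A\text{ is locally Lipschitz on }\R^n\setminus\{0\},\\
(ii)&\ \ \A=\nabla f\text{ for a $p$-homogeneous function }f.
\end{split}
\end{equation}
Whether \eqref{extra} is needed is asked in \cite[Section 2]{ALSV}. Recently Akman \cite{A} removed convexity, from both the inequality and the case of equality, for the $p$-Laplace operator. See \cite{CL} for subsequent work on Riesz capacities.

In this article we remove convexity and both parts of \eqref{extra}, for all of $M_p(\alpha)$ and all $1<p<\infty$.

\section{Notation and statement of results}

Throughout, $n\ge2$ and $1<p<\infty$. A \emph{convex body} is a compact convex set with nonempty interior, and $h_L$ denotes the support function of $L$. For a nonempty compact set $E$, let $\Omega_E$ be the unbounded component of $\R^n\setminus E$. Put $\hat E=\R^n\setminus\Omega_E$ and $E^\delta=E+\bar B(0,\delta)$. We call $E$ \emph{regular} if each of its points is the vertex of an open truncated cone contained in $E$. Convex bodies and the sets $E^\delta$ are regular.

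\begin{definition}\label{def}
Let $\alpha>1$. The class $M_p(\alpha)$ consists of the maps $\A\in C^1(\R^n\setminus\{0\};\R^n)$ which are positively homogeneous of degree $p-1$ and satisfy
\[
\lan D\A(\eta)\xi,\xi\ran\ge\alpha^{-1}|\eta|^{p-2}|\xi|^2,\qquad \sum_{i,j}|\ar_j\A_i(\eta)|\le\alpha|\eta|^{p-2}.
\]
We set $\A(0)=0$. Continuous $W^{1,p}_{\rm loc}$ weak solutions of $\nabla\cdot\A(\nabla u)=0$ are called $\A$-harmonic.
\end{definition}

To treat all $p$ together, put $\B=\A$ if $p\ge n$ and $\B(\eta)=-\A(-\eta)$ if $p<n$. Then $\B\in M_p(\alpha)$. Let
\[
\ga=\frac{p-n}{p-1}<1,\qquad \Phi(r)=\frac{r^\ga-1}{\ga},\qquad c(r)=\frac{r^{|\ga|}-1}{|\ga|},
\]
where both functions mean $\log r$ if $\ga=0$. Let $\Phi_\infty=\lim_{r\to\infty}\Phi(r)\in(0,\infty]$.

The fundamental solutions of \cite[Section 5]{AGHLV} and \cite[Lemmas 4.4 and 4.6]{ALSV} provide a function $k$, positive on $\R^n\setminus\{0\}$ and homogeneous of degree one, such that $F=\Phi(k)$ is $\B$-harmonic in $\R^n\setminus\{0\}$. Set
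\[
W=\{k\le1\},\qquad e=k^{\min(\ga,0)},\qquad F_r=F-c(r)\,e\quad(r>0).
\]
Each $F_r$ is $\B$-harmonic away from $0$ and vanishes on $\ar(rW)$.

If $E$ is regular, Lemma \ref{asym} gives a unique continuous function $V_E$ and a number $R(E)>0$ such that
\begin{equation}\label{pot}
V_E=0\text{ on }\hat E,\quad V_E\text{ is $\B$-harmonic in }\Omega_E,\quad V_E=F_{R(E)}+o(e)\text{ at }\infty .
\end{equation}
For an arbitrary nonempty compact set we put $R(E)=\lim_{\delta\to0}R(E^\delta)$.

When $p<n$ and $E$ is regular, $u=1-|\ga|V_E$ is the $\A$-capacitary function of $E$. The divergence theorem and Lemma \ref{asym} give
\[
\CapA(E)=\int\lan\A(\nabla u),\nabla u\ran\,dx=c_{\A}R(E)^{n-p},
\]
with $c_{\A}>0$ independent of $E$. We extend $\CapA$ to all compact sets by the same limit. Likewise, $R$ is a constant multiple of the quantity $\mathcal C_{\A}$ of \cite{ALSV} if $p=n$, and of $\mathcal C_{\A}^{1/(p-n)}$ if $p>n$. By Lemma \ref{prop} $(b)$, these definitions agree with those of \cite{AGHLV,ALSV} on the convex sets considered there.

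\begin{mytheorem}\label{main}
Let $1<p<\infty$, $\A\in M_p(\alpha)$, and $0<\la<1$. If $E_0,E_1\subset\R^n$ are nonempty compact sets, then
\begin{equation}\label{BM}
R((1-\la)E_0+\la E_1)\ge(1-\la)R(E_0)+\la R(E_1).
\end{equation}
In particular, for $1<p<n$,
\[
\CapA((1-\la)E_0+\la E_1)^{\frac1{n-p}}\ge(1-\la)\CapA(E_0)^{\frac1{n-p}}+\la\CapA(E_1)^{\frac1{n-p}}.
\]
If $R(E_0),R(E_1)>0$, then equality holds in \eqref{BM} if and only if $\hat E_0$ is convex and $\hat E_1=\rho\hat E_0+b$ for some $\rho>0$ and $b\in\R^n$.
\end{mytheorem}

\begin{remark}\rm
Let $1<p<n$, and let $f$ be convex, $p$-homogeneous, and positive away from $0$. There are $f_j$ with $\nabla f_j\in M_p(\alpha_j)$ and $f_j/f\to1$ uniformly. Hence the inequality also holds for the variational capacity defined by $\int f(\nabla u)\,dx$. We make no claim about equality for such general $f$.
\end{remark}

Sections \ref{basic} and \ref{prelim} contain preliminary material, and \eqref{BM} is proved in Section \ref{ineq}. The method there is the maximum principle of Gabriel \cite{Ga}, in the form developed in \cite{L,B1,AGHLV} and applied to nonconvex sets in \cite{A}. Critical points are avoided by a translation device of Barles and Busca \cite{BB}.

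In Section \ref{convex} we show that equality forces all sublevel sets of the potentials to be convex. The plan of working inward from infinity is that of \cite{A}, although the individual steps differ.

Section \ref{final} contains the main new arguments. We first show that the support functions of corresponding sublevel sets differ by a function $\psi$ which does not depend on the level. Along the Minkowski segment, the moments of the flux through a level surface are polynomials in the parameter. We prove that the leading coefficient is independent of the level and tends to zero at infinity. On the other hand, the Appendix shows that these coefficients cannot all vanish unless $\psi$ is linear. That proof uses the integral current attached to a difference of convex functions by Pokorn\'y and Rataj \cite{PR}, following Fu \cite{Fu}. The polynomial behavior of moments goes back to the theory of virtual polytopes \cite{PK}.

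\section{Basic estimates for $\A$-harmonic functions}\label{basic}

From now on, \emph{harmonic} means $\B$-harmonic. This property is preserved by translations, dilations, multiplication by positive constants, and addition of constants. We use freely the comparison principle, Harnack's inequality, and the strong maximum principle \cite[Chapters 3 and 6]{HKM}, as well as the interior $C^{1,\beta}$ estimates of \cite{T}. Solutions of the Dirichlet problem attain continuous data at points with an exterior cone, and at all boundary points if $p>n$ \cite[Chapter 6]{HKM}. For $\nu\in\Sn$, let $a(\nu)$ be the symmetric part of $D\B(\nu)$.

\begin{lemma}\label{std}
Let $v,w$ be harmonic in an open set $O$.
\begin{enumerate}
\item[$(a)$] Where $\nabla v\ne0$, we have $v\in W^{2,q}_{\rm loc}$ for all $q<\infty$, and $\tr(a(\nabla v/|\nabla v|)D^2v)=0$ almost everywhere. If $\B$ is smooth away from $0$, then $v$ is smooth there.
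\item[$(b)$] Where $|\nabla v|+|\nabla w|$ is comparable to a positive constant, $v-w$ solves a linear uniformly elliptic equation in divergence form. So Harnack's inequality applies to $v-w$ there if $v\ge w$.
\item[$(c)$] If $x\in O$ and $v>v(x)$ in an open ball having $x$ on its boundary, then $\nabla v(x)\ne0$.
\item[$(d)$] There are $\B_j\in M_p(2\alpha)$, smooth away from $0$, with $\B_j\to\B$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$. For each open $O'\Subset O$, there are $\B_j$-harmonic functions converging to $v$ in $C^1_{\rm loc}(O')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ follows from difference quotients, \cite[Lemma 9.16]{GT}, and Schauder theory. In $(b)$ the coefficient matrix is $\int_0^1D\B(s\nabla v+(1-s)\nabla w)\,ds$. Part $(c)$ follows from the usual exponential barrier; see \cite[Section 7.1]{AGHLV}.

For $(d)$, mollify $\B$ on the sphere and solve for $v_j\in v+W^{1,p}_0(O')$. Testing both equations with $v_j-v$ gives convergence in $W^{1,p}(O')$. The interior estimates then give convergence in $C^1_{\rm loc}$.
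\end{proof}

\section{Preliminary reductions for the proof of Theorem \ref{main}}\label{prelim}

We shall often use the following \emph{exterior comparison}. Let $v,w$ be harmonic in an exterior domain and continuous up to its boundary, with $v/F\to1$ and $w/F\to1$ at infinity. If $v\le w$ and $w\ge0$ on the boundary, then $v\le w$. To see this, compare $v$ with $(1+\ep)w$.

The Harnack argument in the next lemma is adapted from \cite{AGHLV,ALSV}.

\begin{lemma}\label{asym}
If $E$ is regular, there are a unique continuous $V_E$ and a unique $R(E)>0$ satisfying \eqref{pot}. For some $C,\beta>0$ and all $|x|\ge C$,
\begin{equation}\label{rate}
|V_E-F_{R(E)}|\le C|x|^{-\beta}e,\qquad |\nabla V_E-\nabla F_{R(E)}|\le C|x|^{\ga-1-\beta}.
\end{equation}
The constants are uniform over sets with $E\subset r_2W$ and $R(E)\ge r_1>0$.
\end{lemma}

\begin{proof}
Choose $b,r,r'$ with $b+rW\subset E\subset b+r'W$. Solve the Dirichlet problem in $\inte(b+\rho W)\setminus\hat E$, with data $0$ on $\ar\hat E$ and $F_r(\cdot-b)$ on the outer boundary. As $\rho\to\infty$, the solutions decrease to a continuous function $V$ lying between $F_{r'}(\cdot-b)$ and $F_r(\cdot-b)$. Since $\ga<1$, translation changes $F_r$ by $o(e)$. Thus $F_{2r'}\le V\le F_{r/2}$ near infinity, and the interior estimates give $|\nabla V|\le C|x|^{\ga-1}$. Uniqueness follows from exterior comparison.

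Let $c_-(\rho)$ and $c_+(\rho)$ be the minimum and maximum of $(F-V)/e$ on $\ar(\rho W)$. By exterior comparison, the functions
\[
F-c_-(\rho)e-V\qquad\text{and}\qquad V-F+c_+(\rho)e
\]
are nonnegative outside $\rho W$. Euler's formula $\lan x,\nabla F\ran=k^\ga$ shows that Lemma \ref{std} $(b)$ applies to both near $\ar(2\rho W)$. Adding the two Harnack inequalities gives
\[
(c_+-c_-)(2\rho)\le\theta\,(c_+-c_-)(\rho)
\]
with a fixed $\theta<1$. So $c_\pm$ converge geometrically to a common limit, which we write as $c(R(E))$. This proves the first estimate in \eqref{rate}. The second follows, with a smaller $\beta$, by interpolation with the $C^{1,\beta}$ estimates.

Finally, suppose $E\subset r_2W$ and $R(E)\ge r_1$. Then $V\ge F_{r_2}$, while $V\le F_{r_1}$ at some point of each $\ar(\rho W)$, $\rho>r_2$. Apply Harnack's inequality on annuli, to $V$ minus a constant if $\ga\ge0$ and to $\Phi_\infty-V$ if $\ga<0$. For $\rho\ge4r_2$, this bounds $c_\pm(\rho)$ and the ellipticity constants used above in terms of $r_1,r_2$.
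\end{proof}

Let $E$ be compact with $R(E)>0$. As $\delta\downarrow0$, the functions $V_{E^\delta}$ increase to a lower semicontinuous function, denoted $V_E$. By Lemma \ref{asym} and Harnack's inequality, $V_E$ is positive and harmonic in $\Omega_E$ and satisfies \eqref{pot} and \eqref{rate}.

For $0<t<\Phi_\infty$ put
\[
K_E(t)=\{V_E\le t\},\qquad \Lambda_tv=\frac{v-t}{1+\min(\ga,0)\,t}.
\]
A calculation shows that $\Lambda_tF_r=F_{\varrho(r,t)}$, where $\varrho$ is continuous and $\varrho(r,t)>r$. We also note that
\begin{equation}\label{fill}
\hat E+\hat E'\subset\widehat{E+E'},
\end{equation}
because the boundary of the left side lies in $\ar\hat E+\ar\hat E'\subset E+E'$.

\begin{lemma}\label{prop}
The following hold, where all potentials refer to sets with $R>0$.
\begin{enumerate}
\item[$(a)$] If $E\subset E'$, then $R(E)\le R(E')$ and $V_E\ge V_{E'}$. Also $R(\hat E)=R(E)$ and $R(\rho E+b)=\rho R(E)$. If $E_j\downarrow E$, then $R(E_j)\downarrow R(E)$ and $V_{E_j}\uparrow V_E$.
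\item[$(b)$] Let $v\ge0$ be continuous and harmonic where positive, with $v=F_r+o(e)$ at infinity. If $K=\{v=0\}\neq\emptyset$, then $R(K)=r$ and $V_K=v$.
\item[$(c)$] The set $K_E(t)$ is compact, has nonempty interior, and has connected complement. Its potential is $(\Lambda_tV_E)^+$, and $R(K_E(t))=\varrho(R(E),t)$.
\item[$(d)$] If $K_E(t)$ is convex and contains $\hat E$ in its interior, then $\nabla V_E\ne0$ on $\ar K_E(t)$ and $V_E<t$ in $\inte K_E(t)$.
\item[$(e)$] Let $K\subset C=\hat C$ be compact, with $R(K)=R(C)>0$. If $V_C$ is continuous and $\nabla V_C\ne0$ outside $C$, then $\ar C\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ follows from exterior comparison, \eqref{fill}, scaling, and the fact that $E_j\subset E^\delta$ for large $j$. In $(b)$, exterior comparison gives $\Lambda_\ep v\le V_{K^\delta}\le v$ as soon as $K^\delta\subset\{v\le\ep\}$.

For $E^\delta$, part $(c)$ follows from $(b)$ and the maximum principle. It passes to $E$ by $(a)$, since $K_{E^\delta}(t)\downarrow K_E(t)$. As $R(K_E(t/2))>R(E)$, we have $V_E\le t/2$ somewhere in $\Omega_E$. So $K_E(t)$ has interior points.

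The first claim in $(d)$ is Lemma \ref{std} $(c)$. Suppose $V_E=t$ at an interior point. Then $V_E\equiv t$ on a component of $\inte K_E(t)\setminus\hat E$. Since $\Omega_E$ is connected, the closure of this component meets $\ar K_E(t)$, which contradicts the first claim.

For $(e)$, Lemma \ref{std} $(b)$ shows that $V_K-V_C$ is either positive or identically zero outside $C$. If it is positive, then for some $\ep>0$ we have $\Lambda_\ep V_K\ge V_C$ on a large sphere, and hence outside it. This gives $R(K)<R(C)$, a contradiction. So $V_K=V_C$ outside $C$. As $V_K$ is positive and continuous in $\Omega_K$, it follows that $\ar C\subset\hat K\subset C$. Therefore $\ar C\subset\ar\hat K\subset K$.
\end{proof}

\section{Proof of the inequality in Theorem \ref{main}}\label{ineq}

The first inequality in \eqref{hess} below comes from the classical calculation in \cite{B1,AGHLV,A}. The second will be needed in Section \ref{convex}.

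\begin{lemma}\label{point}
Suppose $\B$ is smooth away from $0$, and $v_0,v_1$ are harmonic near $y_0,z_0$ respectively. Let $\phi$ be $C^2$ near $x_0=y_0+z_0$, with $\nabla\phi(x_0)\ne0$. Assume that
\[
\max(v_0(y),v_1(z))-\phi(y+z)
\]
has a local minimum at $(y_0,z_0)$. Then $v_0(y_0)=v_1(z_0)$, and
\[
\nabla\phi(x_0)=\theta\nabla v_0(y_0)=(1-\theta)\nabla v_1(z_0)
\]
for some $\theta\in(0,1)$. Let $\nu$ be the direction of these vectors, $a=a(\nu)$, and $Z=D^2\phi(x_0)$. For every unit vector $w\perp\nu$,
\begin{equation}\label{hess}
\tr(aZ)\le0,\qquad 4\theta(1-\theta)\lan Zw,w\ran\ge\alpha\tr(aZ).
\end{equation}
\end{lemma}

\begin{proof}
If the two values differed, varying the point with the smaller value would give $\nabla\phi(x_0)=0$. The first order condition says that $(\nabla\phi,\nabla\phi)$ lies on the segment joining $(\nabla v_0,0)$ to $(0,\nabla v_1)$. This gives $\theta$. In particular, $v_0$ and $v_1$ are smooth near $y_0$ and $z_0$.

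The function $\theta v_0(y)+(1-\theta)v_1(z)-\phi(y+z)$ has a critical point at $(y_0,z_0)$. Its restriction to the hypersurface $\{v_0(y)=v_1(z)\}$ has a local minimum there. So its Hessian is nonnegative on the tangent space of this hypersurface. Put
\[
M=\theta^3D^2v_0(y_0)+(1-\theta)^3D^2v_1(z_0),\qquad\text{so that}\quad\tr(aM)=0.
\]
The tangent vectors $(\theta w,(1-\theta)w)$, $w\in\R^n$, give $M\ge Z$. Hence $\tr(aZ)\le0$ and $M-Z\le-\alpha\tr(aZ)I$. For a unit vector $w\perp\nu$, the tangent vector $(\theta w,-(1-\theta)w)$ gives
\[
(2\theta-1)^2\lan Zw,w\ran\le\lan Mw,w\ran\le\lan Zw,w\ran-\alpha\tr(aZ).\qedhere
\]
\end{proof}

\begin{lemma}\label{three}
Let $v_0,v_1\ge0$ be continuous on $\R^n$ and harmonic where positive. Let $t^*>0$, and suppose the sets $\{v_i\le t^*\}$ are compact. Put
\[
K^*(t)=(1-\la)\{v_0\le t\}+\la\{v_1\le t\}.
\]
Let $v\ge0$ be continuous near $K^*(t^*)$ and harmonic where positive. If $v\le t$ on $K^*(t)$ for $t=0$ and for $t=t^*$, then the same holds for all $t\in[0,t^*]$.
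\end{lemma}

\begin{proof}
After dilating $v_0$ and $v_1$, we may replace $(1-\la)y+\la z$ by $y+z$. Put $\vartheta(s)=(1-\ep)s+\ep s^2/t^*$. For small $w\in\R^n$, let $m(w)$ be the maximum of
\[
J_w(y,z)=\vartheta(v(y+z+w))-\max(v_0(y),v_1(z))
\]
over $\{v_0\le t^*\}\times\{v_1\le t^*\}$. If the lemma fails, then $m(0)>0$ for some $\ep\in(0,1)$. Since $\vartheta(s)\le s$ on $[0,t^*]$, every maximizer of $J_0$ has $0<\max(v_0,v_1)<t^*$ and $v>0$. The same is then true for small $w$, and $m$ is Lipschitz near $0$.

We claim that $m$ is not constant near $0$. Suppose it is, and let $(y,z)$ maximize $J_0$. Then $v$ has a local maximum at $y+z$, so it is constant nearby. Hence $\max(v_0,v_1)$ has a local minimum at $(y,z)$. One of the functions attaining this maximum must then have a positive local minimum, so it too is locally constant. We can thus move the corresponding variable in any direction and still have a maximizer. This is impossible if $(y,z)$ is chosen to make the first coordinate of $y+z$ largest.

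Choose a small $w$ at which $m$ is differentiable and $\nabla m(w)\ne0$. At every maximizer of $J_w$ we have $\nabla(\vartheta\circ v)(y+z+w)=\nabla m(w)\neq0$, and therefore $v_0(y)=v_1(z)>0$. So the maximizers have a compact neighborhood on which all three functions are harmonic and $\nabla v\ne0$.

Approximate the three functions there as in Lemma \ref{std} $(d)$. For large $j$, the approximating $J_w$ has an interior maximum. Apply Lemma \ref{point} to $\B_j$ with $\phi=\vartheta(v_j(\cdot+w))$, where $v_j$ approximates $v$. We get
\[
0\ge\tr(aD^2\phi)=\vartheta''\,\lan a\nabla v_j,\nabla v_j\ran>0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{Wconv}
If $p>n$, then $W$ is convex.
\end{lemma}

\begin{proof}
The set $W'=(W+W)/2$ is starlike, and $rW'\subset\inte W'$ for $0<r<1$. Let $\mu\ge1$ be the least number with $W'\subset\mu W$. Let $v$ be harmonic in $\inte W'\setminus\{0\}$, with $v(0)=0$ and $v=1$ on $\ar W'$. Apply Lemma \ref{three} to $k^\ga$, $k^\ga$, and $t^*v$, and let $t^*\uparrow1$. This gives
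\[
v((y+z)/2)\le\max(k(y),k(z))^\ga\qquad(y,z\in\inte W).
\]
Also $v\ge(k/\mu)^\ga$, by comparison.

If these last two functions differ, Lemma \ref{std} $(b)$ and comparison give $v\ge(1+\ep)(k/\mu)^\ga$ near $0$. By homogeneity, this contradicts the choice of $\mu$. So they agree, and $W'=\mu W$. Taking convex hulls gives $\mu=1$.
\end{proof}

\begin{proposition}\label{comp}
Let $R(E_0),R(E_1)>0$ and $E=(1-\la)E_0+\la E_1$. Then
\begin{equation}\label{star}
V_E((1-\la)y+\la z)\le\max(V_{E_0}(y),V_{E_1}(z))\qquad(y,z\in\R^n).
\end{equation}
\end{proposition}

\begin{proof}
Since $E^\delta=(1-\la)E_0^\delta+\la E_1^\delta$, we may assume that the three sets are regular. Use the notation of Lemma \ref{three} with $v_i=V_{E_i}$. By \eqref{fill}, $V_E=0$ on $K^*(0)$.

We claim that $V_E\le(1+o(1))t^*$ on $K^*(t^*)$ as $t^*\to\Phi_\infty$. If $\ga<0$, this holds because $V_E\le\Phi_\infty$. If $\ga\ge0$, then \eqref{pot} gives $K^*(t^*)\subset C\Phi^{-1}(t^*)W$ with $C$ bounded, which suffices when $\ga=0$. When $\ga>0$, Lemma \ref{Wconv} allows us to take $C=1+o(1)$. This proves the claim.

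Now apply Lemma \ref{three} to $V_E/(1+\ep)$, and let $t^*\to\Phi_\infty$ and then $\ep\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{BM}]
If one of the $R(E_i)$ vanishes, use Lemma \ref{prop} $(a)$. Otherwise replace $E_i$ by $E_i/R(E_i)$, and $\la$ by $\la R(E_1)/[(1-\la)R(E_0)+\la R(E_1)]$. This reduces the problem to the case $R(E_0)=R(E_1)=1$. Taking $y=z\to\infty$ in \eqref{star} gives $F_{R(E)}\le F+o(e)$, so $R(E)\ge1$.
\end{proof}

If $\hat E_0$ and $\hat E_1$ are convex and homothetic, the reverse of \eqref{BM} follows from Lemma \ref{prop} $(a)$. It remains to prove the converse.

\section{Convexity in the case of equality}\label{convex}

Assume that equality holds in \eqref{BM}, with $R(E_0),R(E_1)>0$. By \eqref{fill} and the normalization just made, we may suppose that
\begin{equation}\label{norm}
E_i=\hat E_i,\qquad R(E_0)=R(E_1)=R(E)=1,\qquad E=(1-\la)E_0+\la E_1.
\end{equation}
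Write $V,V_0,V_1$ for the potentials of $E,E_0,E_1$, and $K(t),K_0(t),K_1(t)$ for their sublevel sets. Put $K^*(t)=(1-\la)K_0(t)+\la K_1(t)$. By \eqref{star}, $K^*(t)\subset K(t)$.

Our first lemma takes care of irregular boundary points.

\begin{lemma}\label{sep}
Given $t^*<\Phi_\infty$, there is $\theta<1$ such that
\[
V((1-\la)y+\la z)\le\theta V_1(z)\qquad\text{for }y\in E_0,\ z\in K_1(t^*).
\]
The same holds with the roles of the two sets interchanged.
\end{lemma}

\begin{proof}
For $z\in\ar(\rho W)$ we have $V_1(z)=\Phi(\rho)+o(\rho^\ga)$ and $V((1-\la)y+\la z)=\Phi(\la\rho)+o(\rho^\ga)$. Also $\Phi(\rho)-\Phi(\la\rho)=-\Phi(\la)\rho^\ga>0$. Fix $\rho$ large, with $K_1(t^*)\subset\rho W$. Then there is $\theta<1$ such that, for small $\delta$,
\[
V_{E^\delta}((1-\la)y+\la z)\le\theta V_{E_1^\delta}(z)
\]
when $z\in\ar(\rho W)$. The left side is a subsolution in $z$ and vanishes on $E_1^\delta$. So the inequality holds throughout $\rho W$. Let $\delta\to0$.
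\end{proof}

\begin{lemma}\label{conv}
For $0<t<\Phi_\infty$, the sets $K_i(t)$ are convex, $E_i\subset\inte K_i(t)$, and $K(t)=K^*(t)$. In particular, $E_0$ and $E_1$ are convex.
\end{lemma}

\begin{proof}
Let $t_1$ be the infimum of those $t>0$ for which the closure of $\{V>t\}$ misses $\hat E$ and contains no critical point of $V$. By \eqref{rate}, $t_1<\Phi_\infty$. We prove the assertions for $t>t_1$, and then show that $t_1=0$.

\emph{Step 1: $\ar K(t)\subset K^*(t)$ for $t>t_1$.} By Lemma \ref{prop} $(c)$, the sets $K(t),K_0(t),K_1(t)$ have the same value of $R$. By \eqref{BM}, so does $K^*(t)\subset K(t)$. Now use Lemma \ref{prop} $(e)$.

\emph{Step 2: $K(t)$ is convex for $t>t_1$.} By Lemma \ref{std} $(a)$, at almost every $x_0\in\{V>t_1\}$ the function $V$ has a second order Taylor polynomial and satisfies the equation. Fix such a point, and let $\nu$ be the direction of $\nabla V(x_0)$. Let $\phi$ be the Taylor polynomial minus $\ep|x-x_0|^2$.

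By Step 1, the set
\[
\mathcal Z=\{(y,z):(1-\la)y+\la z=x_0,\ \max(V_0(y),V_1(z))\le V(x_0)\}
\]
is nonempty. It is compact, and by Lemma \ref{sep} it lies in $\Omega_{E_0}\times\Omega_{E_1}$. By \eqref{star}, on a small compact neighborhood of $\mathcal Z$ the function
\[
\max(V_0(y),V_1(z))-\phi((1-\la)y+\la z)
\]
is nonnegative and vanishes exactly on $\mathcal Z$.

Approximate $V_0,V_1$ as in Lemma \ref{std} $(d)$. The approximating functions have interior minimum points which tend to $\mathcal Z$. Apply Lemma \ref{point} at these points, after a dilation. The numbers $\theta$ and $1-\theta$ are bounded below independently of $\ep$, because $\nabla V_0$ and $\nabla V_1$ are bounded near $\mathcal Z$. Also $\tr(a(\nu)D^2\phi)=-2\ep\tr a(\nu)$. In the limit, \eqref{hess} gives $\lan D^2\phi\,w,w\ran\ge-C\ep$ for unit vectors $w\perp\nu$. Hence $D^2V(x_0)\ge0$ on $\nu^\perp$.

Locally, write the level surfaces as graphs $x_n=g(x',t)$, in coordinates with $\ar_nV>0$. Then $g\in W^{2,q}$ and $D^2_{x'}g\le0$ almost everywhere. So $g$ is concave in $x'$ for almost every $t$, and by continuity for every $t$. Thus $K(t)$ is locally convex.

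The surfaces $\{V=t\}$, $t>t_1$, are homeomorphic to one another, since there are no critical points. For $t$ near $\Phi_\infty$ they are radial graphs, by \eqref{rate}. So $K(t)$ is connected, and it is convex by Tietze's theorem \cite[Part IV]{V}.

\emph{Step 3: the assertions hold for $t>t_1$.} Let $C_i$ be the convex hull of $K_i(t)$. By Steps 1 and 2, $(1-\la)C_0+\la C_1=K(t)$. So \eqref{BM} forces $R(C_i)=R(K_i(t))$.

The potential of the convex body $C_i$ is continuous. Its sublevel sets are convex, by \eqref{star} with both sets equal to $C_i$. By Lemma \ref{prop} $(d)$ and $(e)$, we get $\ar C_i\subset K_i(t)$. Since $K_i(t)$ has connected complement, $K_i(t)=C_i$. Thus $K(t)=K^*(t)$.

Suppose $y\in E_0\cap\ar K_0(t)$. Choose $z\in\ar K_1(t)$ sharing an outer normal with $y$. Then $(1-\la)y+\la z\in\ar K(t)$, which contradicts Lemma \ref{sep}. So $E_0\subset\inte K_0(t)$, and similarly $E_1\subset\inte K_1(t)$.

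\emph{Step 4: $t_1=0$.} Suppose not. Fix $t^*\in(t_1,\Phi_\infty)$, take $\theta$ from Lemma \ref{sep}, and choose $t\in(t_1,t^*)$ with $\theta t<t_1$. By Step 3 and Lemma \ref{sep},
\[
E\subset(1-\la)E_0+\la\inte K_1(t)\subset\inte K(\theta t).
\]
Hence $\hat E\subset\inte K(\theta t)$. The set $K(t_1)=\bigcap_{s>t_1}K(s)$ is convex. By Lemma \ref{prop} $(d)$, $\nabla V\ne0$ on its boundary and $V<t_1$ in its interior. Compactness of $K(t_1)\setminus\inte K(\theta t)$ now shows that the property defining $t_1$ holds at slightly smaller levels, a contradiction.

Finally, $E_i=\bigcap_{t>0}K_i(t)$ is convex.
\end{proof}

\section{Final proof of Theorem \ref{main}}\label{final}

We continue to assume \eqref{norm}. For $0\le s\le1$ put $E_s=(1-s)E_0+sE_1$. Since $E_0,E_1$ are convex, \eqref{BM} shows that $s\mapsto R(E_s)$ is concave. It equals $1$ at $s=0,\la,1$, so it is constant. Thus Lemma \ref{conv} applies with any $s\in(0,1)$ in place of $\la$.

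It follows that the potential $V_s$ of $E_s$ is continuous, and that its sublevel sets are the convex bodies
\[
K_s(t)=(1-s)K_0(t)+sK_1(t).
\]
By Lemma \ref{prop} $(d)$, $\nabla V_s\ne0$ outside $E_s$. Let $h_s(\cdot,t)$ be the support function of $K_s(t)$, and put $\nu=\nabla V_s/|\nabla V_s|$.

\subsection{The gradients agree}

\begin{lemma}\label{grad}
There is a continuous function $Q>0$ on $\Sn\times(0,\Phi_\infty)$, independent of $s$, such that $|\nabla V_s|=Q(\nu,V_s)$ outside $E_s$. Moreover,
\begin{equation}\label{psi}
h_s(\cdot,t)=h_0(\cdot,t)+s\psi,\qquad\text{where }\psi=h_{E_1}-h_{E_0}.
\end{equation}
\end{lemma}

\begin{proof}
The function $h_s(\xi,t)$ is locally Lipschitz in $t$. If $x\in\ar K_s(t)$ has outer normal $\xi$, then moving $x$ along the normal line gives
\begin{equation}\label{low}
h_s(\xi,t+\sigma)\ge h_s(\xi,t)+\frac{\sigma}{|\nabla V_s(x)|}+o(\sigma)\qquad\text{as }\sigma\to0.
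\end{equation}
So $\ar_th_s=1/|\nabla V_s(x)|$ wherever the derivative exists.

Put $\rho=\Phi^{-1}(t)$ and let $t\to\Phi_\infty$. By \eqref{rate}, we have $h_s=(1+o(1))\rho h_W$, and $\lan x,\nabla V_s\ran=(1+o(1))\rho^\ga$ on $\ar K_s(t)$. Since $\lan x,\nabla V_s\ran=h_s|\nabla V_s|$, it follows that
\begin{equation}\label{far}
1/|\nabla V_s(x)|=(1+o(1))\rho^{1-\ga}h_W(\xi),
\end{equation}
uniformly in $\xi$.

Fix $\ep\in(0,1/2)$ and take $t^*$ close to $\Phi_\infty$. By \eqref{far}, for $t$ near $t^*$ the $t$-derivatives of $h_0,h_1,h_{1/2}$ lie between $(1-\ep)\omega$ and $(1+\ep)\omega$, where $\omega=\Phi^{-1}(t^*)^{1-\ga}h_W$. Hence, for small $|\sigma|$,
\begin{equation}\label{pert}
h_0(\xi,(1+\sigma)t)+h_1(\xi,(1-\sigma)t)\le2h_{1/2}(\xi,(1+2\ep|\sigma|)t)
\end{equation}
holds for all $\xi$ when $t=t^*$. It also holds when $t=0$. Apply Lemma \ref{three}, with $\la=1/2$, to
\[
\frac{V_0}{1+\sigma},\qquad\frac{V_1}{1-\sigma},\qquad\frac{V_{1/2}}{1+2\ep|\sigma|}.
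\]
We find that \eqref{pert} holds for every $t\in(0,t^*)$.

Now fix $t$, and let $y\in\ar K_0(t)$ and $z\in\ar K_1(t)$ have the same outer normal $\xi$. From \eqref{low} and \eqref{pert},
\[
\sigma t\Big(\frac1{|\nabla V_0(y)|}-\frac1{|\nabla V_1(z)|}\Big)\le C\ep|\sigma|+o(\sigma),
\]
where $C$ does not depend on $\ep$. Since $\sigma$ may have either sign and $\ep$ is arbitrary, $|\nabla V_0(y)|=|\nabla V_1(z)|$.

This common value is therefore independent of the choice of $y$ and $z$. Call it $Q(\xi,t)$. By compactness, $Q$ is continuous. Thus $\ar_th_0=\ar_th_1=1/Q$, and so $\ar_th_s=1/Q$ for all $s$. Both assertions follow.
\end{proof}

\subsection{Moments of the flux}

For a convex body $L$, a polynomial $P$, and $g\in C(\Sn)$, put
\[
I(L;P,g)=\int_{\ar L}P(x)\,g(\nu(x))\,d\mathcal H^{n-1},
\]
where $\nu$ is the outer normal. For a subspace $N$, let $S_{L|N}$ be the surface area measure, taken in $N$, of the orthogonal projection of $L$ onto $N$. The following purely geometric fact is proved in the Appendix.

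\begin{proposition}\label{geom}
Let $\psi$ be a difference of support functions which is not linear. There is $m\in\{1,\dots,n-1\}$ with the following property. Let $L_0,L_1$ be convex bodies with $h_{L_1}-h_{L_0}=\psi$, and let $P$ be homogeneous of degree $d$. Then
\[
s\mapsto I((1-s)L_0+sL_1;P,g)
\]
is a polynomial on $[0,1]$ of degree at most $d+m$. Its coefficient of $s^{d+m}$ is
\begin{equation}\label{top}
\Gamma(L_0;P,g)=
\begin{cases}
\displaystyle\int P(b)\,g(\xi)\,d\mu(b,\xi)&\text{if }m=n-1,\\[8pt]
\displaystyle\int P(b)\Big(\int g\,dS_{L_0|N_b}\Big)d\mu(b)&\text{if }m\le n-2.
\end{cases}
\end{equation}
Here $\mu$ is a nonzero finite signed measure with compact support, on $\R^n\times\Sn$ or on $\R^n$ respectively, and the $N_b$ are subspaces of dimension $n-m$. Both $\mu$ and $N_b$ are independent of $L_0,L_1,P,g$.
\end{proposition}

\begin{proof}[Proof of the case of equality in Theorem \ref{main}]
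We must show that the function $\psi$ in \eqref{psi} is linear, for then $E_1$ is a translate of $E_0$. Suppose it is not, and let $m$ be as in Proposition \ref{geom}. Put
\[
f(\xi)=\lan\B(\xi),\xi\ran>0,\qquad g_t(\xi)=Q(\xi,t)^{p-1}f(\xi).
\]
Let $P$ be homogeneous of degree $d$, and let $\chi\in C_0^\infty(0,\Phi_\infty)$. If $m\le n-2$, put $\varphi\equiv1$. If $m=n-1$, let $\varphi$ be any smooth function on $\Sn$.

By Lemma \ref{std} $(a)$, we may test the equation for $V_s$ with $P(x)\varphi(\nu)\chi(V_s)$. Write $q=|\nabla V_s|$, and let $\II=D\nu\,(I-\nu\otimes\nu)$ be the second fundamental form of the levels. Let $X=f\nabla\varphi$, a $C^1$ tangent field on $\Sn$. Since $(D\nu)\nu=(I-\nu\otimes\nu)\nabla q/q$, we obtain
\begin{align*}
-\int\chi'P\varphi\,q^pf\,dx={}&\int\chi\,q^{p-1}\big[\varphi\lan\B(\nu),\nabla P\ran+P\lan\nabla\varphi,\II\,\B(\nu)\ran\big]dx\\
&+\int\chi P\,q^{p-2}\lan X(\nu),\nabla q\ran\,dx.
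\end{align*}

Differentiating $\lan X(\xi),\xi\ran=0$ and using the formula for $(D\nu)\nu$, we find that $\nabla\cdot(qX(\nu))=q\tr(DX\,\II)$. Also $X(\nu)\perp\nabla V_s$. Let $G$ be a primitive of $q^{p-3}$. Integrating by parts, we see that the last integral equals
\[
-\int\chi\,qG(q)\big[\lan X,\nabla P\ran+P\tr(DX\,\II)\big]dx.
\]
The coarea formula and Lemma \ref{grad} now give
\begin{equation}\label{flux}
\begin{split}
-\int\chi'(t)\,&I(K_s(t);P,\varphi g_t)\,dt\\
&=\int\chi(t)\int_{\ar K_s(t)}\big[\lan Y_t(\nu),\nabla P\ran+P\tr(Z_t(\nu)\II)\big]d\mathcal H^{n-1}dt.
\end{split}
\end{equation}
The vector $Y_t(\xi)$ and the matrix $Z_t(\xi)$ are continuous in $(\xi,t)$ and independent of $s$. Moreover $Z_t=0$ when $\varphi\equiv1$.

We claim that the right side of \eqref{flux} is a polynomial in $s$ of degree less than $d+m$. For the term containing $\nabla P$, this follows from \eqref{psi} and Proposition \ref{geom}.

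The other term occurs only when $m=n-1$. For a smooth body of positive curvature with support function $h$, its surface integral equals
\[
\int_{\Sn}P(\nabla h)\tr(Z_t\operatorname{cof}D^2h)\,d\xi,
\]
where $D^2h$ is restricted to $\xi^\perp$. Along a Minkowski segment, this is a polynomial of degree at most $d+n-2$. Approximate $K_0(t)$ and $K_1(t)$ by such bodies. Since $\ar K_s(t)$ is $C^1$, in local graph coordinates the gradients converge uniformly and the Hessians converge weakly as measures. For each $s$ and almost every $t$, the limiting Hessian is absolutely continuous, by Lemma \ref{std} $(a)$ and Fubini's theorem. So the degree bound passes to the limit, which proves the claim.

Comparing coefficients of $s^{d+m}$ in \eqref{flux}, we conclude that $\Gamma(K_0(t);P,\varphi g_t)$ is independent of $t$. Let $t\to\Phi_\infty$ and put $\rho=\Phi^{-1}(t)$. By \eqref{far},
\[
g_t=O(\rho^{(\ga-1)(p-1)})=O(\rho^{1-n}).
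\]
The $(n-m)$-dimensional projections of $K_0(t)$ have surface area $O(\rho^{n-m-1})$. So in both cases of \eqref{top}, $\Gamma=O(\rho^{-m})\to0$. Therefore
\[
\Gamma(K_0(t);P,\varphi g_t)=0\qquad\text{for all }t,\ P,\ \varphi.
\]

Fix $t$. If $m=n-1$, the products $P(b)\varphi(\xi)$ span a dense set of continuous functions on the support of $\mu$, so $g_t\mu=0$. If $m\le n-2$, the measure $\big(\int g_t\,dS_{K_0(t)|N_b}\big)\mu$ annihilates all polynomials, so it vanishes. In both cases the weight is strictly positive. Hence $\mu=0$, a contradiction. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Appendix: proof of Proposition \ref{geom}}

\subsection{Polynomial extension}

For a convex body $L$, define $L^j$ by averaging $h_L$ over rotations against a smooth approximate identity and adding $|\xi|/j$. Then $L^j$ is smooth with positive curvature, $L^j\to L$, and the operation commutes with convex combinations. Fix bodies $M_0,M_1$ with $\psi=h_{M_1}-h_{M_0}$, and put $\psi_j=h_{M_1^j}-h_{M_0^j}$.

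For a smooth $1$-homogeneous function $h$, set
\[
\mathcal I(h)=\int_{\Sn}P(\nabla h)\,g\,\det(D^2h|_{\xi^\perp})\,d\xi .
\]
This is a polynomial in $h$, and $\mathcal I(h_L)=I(L;P,g)$ when $L$ is smooth with positive curvature. Also, $I(L;P,g)$ is continuous in $L$, by weak continuity of support measures \cite[Section 4.2]{Sc}. It follows that $I(aL+a_0M_0+a_1M_1;P,g)$ is a polynomial in the positive numbers $a,a_0,a_1$, whose coefficients are continuous in the three bodies.

Let $\Pi(L;s)$ be the value of this polynomial at $(1,-s,s)$. Then $\Pi$ is continuous in $L$, and
\[
\Pi(L_0;s)=\lim_j\mathcal I(h_{L_0^j}+s\psi_j)=I((1-s)L_0+sL_1;P,g).
\]
If $L$ is smooth with positive curvature, we also have $\Pi(L;s)=\lim_j\mathcal I(h_L+s\psi_j)$. The right sides of \eqref{top} are continuous in the body. So it suffices to prove the degree bound and \eqref{top} for $\Pi(L;s)$ with $L$ smooth.

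\subsection{The limit current}

Use coordinates $(b,\xi)$ on $\R^n\times\Sn$, and write $b$ also for the first projection. Let $Z_j$ be the current of integration over the graph of $\nabla\psi_j$ on $\Sn$.

On $\xi^\perp$ we have $-H\le D^2\psi_j\le H$, where $H=D^2(h_{M_0^j}+h_{M_1^j})$. Hence each principal minor of $D^2\psi_j$ is bounded in absolute value by the corresponding minor of $H$. Computing in an eigenbasis of $D^2\psi_j$, we see that the area element of the graph is at most $\det(I+H)$. So the mass of $Z_j$ is at most the surface area of $M_0^j+M_1^j+\bar B(0,1)$.

By the compactness theorem \cite[4.2.17]{F}, a subsequence converges to a compactly supported integral $(n-1)$-cycle $Z$. With $x=\nabla h_L(\xi)+sb$, we obtain
\begin{equation}\label{PiZ}
\Pi(L;s)=Z\big(P(x)g(\xi)\,\Theta\big),
\end{equation}
where $\Theta$ is the form $\Theta(e_1,\dots,e_{n-1})=\det(\xi,dx(e_1),\dots,dx(e_{n-1}))$.

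The forms $\sum\xi_i\,db_i$ and $\sum d\xi_i\wedge db_i$ vanish on each graph, and hence on almost every tangent plane of $Z$. Such a plane is therefore a Lagrangian subspace of $\xi^\perp\times\xi^\perp$. Let $T=T(b,\xi)$ be its image under $db$. The kernel of $db$ on the plane is then $\{0\}\times(\xi^\perp\cap T^\perp)$.

Let $m$ be the essential supremum of $\dim T$ with respect to $\|Z\|$. By \eqref{PiZ}, $\Pi(L;s)$ has degree at most $d+m$. If $m=0$, take $P=1$ and $L=\bar B(0,1)$. The coefficient of $s$ then shows that $\Delta_{\Sn}\psi+(n-1)\psi=0$ in the sense of distributions, so $\psi$ is linear. Hence $m\ge1$.

Put $l=n-1-m$. Where $\dim T=m$, write the orientation of $Z$ in an orthonormal basis as
\[
e_1\wedge\dots\wedge e_m\wedge(0,v_1)\wedge\dots\wedge(0,v_l).
\]
Put $v=v_1\wedge\dots\wedge v_l$, and write $db(e_1)\wedge\dots\wedge db(e_m)=J\tau$ with $J>0$ and $|\tau|=1$. Set
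\[
\varepsilon=\det(\xi,\tau,v)=\pm1,\qquad\sigma=J\,\|Z\|\res\{\dim T=m\}.
\]
Then $\sigma\ne0$, and the coefficient of $s^{d+m}$ in \eqref{PiZ} is
\begin{equation}\label{Gam}
\Gamma(L;P,g)=\int P(b)\,g(\xi)\det\big(D^2h_L|_{\xi^\perp\cap T^\perp}\big)\,\varepsilon\,d\sigma .
\end{equation}
If $m=n-1$, this is \eqref{top} with $\mu=\varepsilon\sigma$.

\subsection{The fibers are great spheres}

Now let $l\ge1$. Put $\kappa=b_\#\sigma$, and disintegrate $\sigma$ into probability measures $\sigma_b$ on $\Sn$. For a smooth $l$-form $\omega$ in the variable $\xi$, the current $Y_\omega=b_\#(Z\res\omega)$ is a normal $m$-current in $\R^n$. Up to a fixed sign,
\begin{equation}\label{Yom}
Y_\omega=w_\omega\,\kappa,\qquad w_\omega(b)=\int\tau\,\lan\omega,v\ran\,d\sigma_b .
\end{equation}
By the choice of $m$,
\begin{equation}\label{minor}
Z\res(db_{i_0}\wedge\dots\wedge db_{i_m})=0\qquad\text{for all indices }i_0,\dots,i_m.
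\end{equation}

We first show that $Y_\omega$ is rectifiable. White's theorem \cite{W} states that a real flat $m$-chain of finite mass is rectifiable if almost all its slices by coordinate $(n-m)$-planes are countable sums of point masses.

Let $\pi:\R^n\to\R^m$ be a coordinate projection. Almost every slice $S=\lan Z,\pi\circ b,y\ran$ is an integral $l$-cycle \cite[4.3]{F}, and \eqref{minor} gives $S\res db_i=0$ for all $i$. Decompose $S$ into indecomposable cycles $S'$ as in \cite[4.2.25]{F}. Each satisfies $S'\res db_i=0$, so $S'\res\{b_i>c\}$ is a cycle for almost every $c$. By indecomposability, $b$ is constant on $S'$. The corresponding slice of $Y_\omega$ is $\pm b_\#(S\res\omega)$, which is therefore a countable sum of point masses. So $Y_\omega$ is rectifiable.

Let $\omega$ run through a countable dense family. Two rectifiable sets have the same tangent plane almost everywhere on their intersection. Hence, for $\kappa$-almost every $b$, all the $w_\omega(b)$ are multiples of a single unit simple $m$-vector $\tau_b$. By density and \eqref{Yom}, $\tau=\pm\tau_b$ holds $\sigma_b$-almost everywhere.

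Let $N_b$ be the orthogonal complement of the plane of $\tau_b$. Then $T^\perp=N_b$, and $\sigma_b$ is carried by the $l$-dimensional sphere $S_b=\Sn\cap N_b$. Orient $S_b$ by the unit $l$-vector field $v_b$ with $\det(\xi,\tau_b,v_b)=1$. Then \eqref{Yom} becomes
\[
w_\omega(b)=\tau_b\int_{S_b}\lan\omega,v_b\ran\,\varepsilon\,d\sigma_b .
\]

Next let $\omega=d\omega'$ be exact, and let $\eta$ be a smooth $m$-form in the variable $b$. Since $\ar Z=0$, \eqref{minor} gives
\[
Z(\eta\wedge d\omega')=\pm Z(d\eta\wedge\omega')=0.
\]
So $w_{d\omega'}=0$ almost everywhere. Using a countable dense family of $\omega'$, we find that for $\kappa$-almost every $b$, the measure $\varepsilon\sigma_b$ has zero distributional gradient on $S_b$. As $S_b$ is connected,
\[
\varepsilon\sigma_b=c_b\,\mathcal H^l\res S_b
\]
for a constant $c_b$. Since $\sigma_b$ is a probability measure, $|c_b|=1/\mathcal H^l(\mathbb S^l)$.

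Finally, the support function of the projection of $L$ onto $N_b$ is the restriction of $h_L$ to $N_b$. Hence
\[
\int_{S_b}g\det\big(D^2h_L|_{\xi^\perp\cap N_b}\big)\,d\mathcal H^l=\int g\,dS_{L|N_b}.
\]
Substituting in \eqref{Gam}, we obtain \eqref{top} with $d\mu=c_b\,d\kappa\ne0$. This completes the proof of Proposition \ref{geom}. \qed

\begin{thebibliography}{AGHLV}

\bibitem[A]{A} M. Akman, Brunn--Minkowski inequality for $p$-capacity of compact sets, arXiv:2610.28421 (2026).

\bibitem[AGHLV]{AGHLV} M. Akman, J. Gong, J. Hineman, J. Lewis, and A. Vogel, The Brunn--Minkowski inequality and a Minkowski problem for nonlinear capacity, \emph{Mem. Amer. Math. Soc.} 275 (2022), no. 1348; arXiv:1709.00447.

\bibitem[ALSV]{ALSV} M. Akman, J. Lewis, O. Saari, and A. Vogel, The Brunn--Minkowski inequality and a Minkowski problem for $\A$-harmonic Green's function, \emph{Adv. Calc. Var.} 14 (2021), 247--302; arXiv:1810.03752.

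\bibitem[BB]{BB} G. Barles and J. Busca, Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term, \emph{Comm. Partial Differential Equations} 26 (2001), 2323--2337.

\bibitem[B1]{B1} C. Borell, Capacitary inequalities of the Brunn--Minkowski type, \emph{Math. Ann.} 263 (1983), 179--184.

\bibitem[CJL]{CJL} L. Caffarelli, D. Jerison, and E. Lieb, On the case of equality in the Brunn--Minkowski inequality for capacity, \emph{Adv. Math.} 117 (1996), 193--207.

\bibitem[CL]{CL} C. Clark and R. S. Laugesen, Brunn--Minkowski inequalities for Riesz capacity in all dimensions, arXiv:2611.19258 (2026).

\bibitem[CC]{CC} A. Colesanti and P. Cuoghi, The Brunn--Minkowski inequality for the $n$-dimensional logarithmic capacity of convex bodies, \emph{Potential Anal.} 22 (2005), 289--304.

\bibitem[CS]{CS} A. Colesanti and P. Salani, The Brunn--Minkowski inequality for $p$-capacity of convex bodies, \emph{Math. Ann.} 327 (2003), 459--479.

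\bibitem[F]{F} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[Fu]{Fu} J. H. G. Fu, Monge--Amp\`ere functions I, \emph{Indiana Univ. Math. J.} 38 (1989), 745--771.

\bibitem[Ga]{Ga} R. M. Gabriel, An extended principle of the maximum for harmonic functions in 3-dimensions, \emph{J. London Math. Soc.} 30 (1955), 388--401.

\bibitem[G]{G} R. J. Gardner, The Brunn--Minkowski inequality, \emph{Bull. Amer. Math. Soc.} 39 (2002), 355--405.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover, 2006.

\bibitem[L]{L} J. Lewis, Capacitary functions in convex rings, \emph{Arch. Rational Mech. Anal.} 66 (1977), 201--224.

\bibitem[PR]{PR} D. Pokorn\'y and J. Rataj, Normal cycles and curvature measures of sets with d.c. boundary, \emph{Adv. Math.} 248 (2013), 963--985.

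\bibitem[PK]{PK} A. V. Pukhlikov and A. G. Khovanskii, Finitely additive measures of virtual polyhedra, \emph{St. Petersburg Math. J.} 4 (1993), 337--356.

\bibitem[Sc]{Sc} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[T]{T} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.

\bibitem[V]{V} F. A. Valentine, \emph{Convex sets}, McGraw-Hill, 1964.

\bibitem[W]{W} B. White, Rectifiability of flat chains, \emph{Ann. of Math.} 150 (1999), 165--184.

\end{thebibliography}

\end{document}
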